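\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\newcommand\cF{\mathcal{F}}
\newcommand\WR{\mathrm{WR}}

\title{The minimum degree threshold for spanning planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Bandwidth Theorem, every large $n$-vertex graph $G$ with $\delta(G)\geq(3/4+\gamma)n$ contains all $n$-vertex planar graphs of bounded degree. B\"ottcher, Taraz, and W\"urfl extended this to maximum degree $n^{o(1)}$. We determine the threshold for the full range of degrees in the spanning tree theorem of Koml\'os, S\'ark\"ozy, and Szemer\'edi, and find that it is larger. For every $\gamma>0$, there is $c>0$ such that, for large $n$, the condition $\delta(G)\geq(4/5+\gamma)n$ forces all $n$-vertex planar graphs with maximum degree at most $cn/\log n$. The constant $4/5$ is optimal, already for maximum degree $3\sqrt n$, and so is the order $n/\log n$.
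\end{abstract}

\section{Introduction}
Dirac-type problems ask how large the minimum degree of a graph must be to force a given spanning subgraph. The answers are well understood for many families of bounded degree graphs, but much less is known when large degrees are allowed. The main exception is the family of trees. In 2001, Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS2} proved that for large $n$, every $n$-vertex graph $G$ with $\delta(G)\geq(1/2+\gamma)n$ contains all $n$-vertex trees with maximum degree at most $cn/\log n$, where $c=c(\gamma)>0$. Yan~\cite{Y} recently determined the asymptotically optimal condition for trees with still larger degrees.

Here, we study planar graphs. Which minimum degree forces every spanning planar graph with maximum degree at most $cn/\log n$?

Large planar subgraphs of dense graphs were investigated by K\"uhn, Osthus, and Taraz~\cite{KOT} in 2005. For bounded degrees, the threshold is $3/4$. The lower bound comes from disjoint copies of $K_4$. The upper bound follows from the Four Colour Theorem~\cite{AH} and the Bandwidth Theorem of B\"ottcher, Schacht, and Taraz~\cite{BST}, since planar graphs with maximum degree $\Delta$ have bandwidth $O(n\log\Delta/\log n)$ by a result of B\"ottcher, Pruessmann, Taraz, and W\"urfl~\cite{BPTW}.

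With the aim of extending the tree theorem to wider classes, B\"ottcher, Taraz, and W\"urfl~\cite{BTW} proved a bandwidth theorem for arrangeable graphs, using the blow-up lemma of B\"ottcher, Kohayakawa, Taraz, and W\"urfl~\cite{BKTW}. It implies that $\delta(G)\geq(3/4+\gamma)n$ forces all spanning planar graphs with maximum degree $n^{o(1)}$, and hence almost all planar graphs. This leaves open the case of polynomial degrees, where planar graphs can have bounded diameter and linear bandwidth.

For trees, allowing such degrees does not change the threshold. Our main result answers the question above, and shows that for planar graphs it does.

\begin{theorem}\label{thm:main}
For every $\gamma>0$, there exists $c>0$ such that the following holds for all sufficiently large $n$. If $G$ is an $n$-vertex graph with $\delta(G)\geq(4/5+\gamma)n$, then $G$ contains every $n$-vertex planar graph $H$ with $\Delta(H)\leq cn/\log n$.
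\end{theorem}

A proper colouring is \emph{equitable} if the sizes of its classes differ by at most one.

\begin{corollary}\label{cor:equitable}
There exists $c>0$ such that for large $n$, every $n$-vertex planar graph with maximum degree at most $cn/\log n$ has an equitable $r$-colouring for every $6\leq r\leq n$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the balanced complete $r$-partite graph, whose minimum degree is at least $5n/6-1$.
\end{proof}

The order $n/\log n$ in Theorem~\ref{thm:main} cannot be improved, even for trees, because dense random graphs have no small dominating sets (see~\cite{KSS2,Y}). The following construction shows that the constant $4/5$ is optimal, and that Corollary~\ref{cor:equitable} fails for $r=5$.

\begin{theorem}\label{thm:lower}
For all large $n$, there is an $n$-vertex planar graph $H$ with $\Delta(H)\leq3\sqrt n$ that is not contained in the balanced complete $5$-partite graph on $n$ vertices.
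\end{theorem}
\begin{proof}
Let $t=\lceil\sqrt n\rceil$. Take an edge $z_1z_2$, and join both of its ends to every vertex of a path $y_0\ldots y_t$. Divide the remaining vertices into paths $P_1,\ldots,P_t$ with at most $\sqrt n$ vertices each, and join every vertex of $P_i$ to $y_{i-1}$ and $y_i$. The join of an edge and a path is planar, and gluing along an edge preserves planarity. So the resulting graph $H$ is planar, and $\Delta(H)\leq2\sqrt n+4$.

Consider a proper 5-colouring of $H$, in which $z_1$ and $z_2$ have colours 1 and 2, say. Then, $y_{i-1}$ and $y_i$ use two of the colours $3,4,5$, and the third appears on at most $(|P_i|+1)/2$ vertices of $P_i$. Thus, these three colours are used at most $n/2+t<3\lfloor n/5\rfloor$ times in total.
\end{proof}

In Section~\ref{sec:prelim}, we state the results that we use and outline our approach. The proof of Theorem~\ref{thm:main} occupies Section~\ref{sec:main}.

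\section{Preliminaries}\label{sec:prelim}
For a vertex set $S$, we write $N(S)$ for the union of the neighbourhoods of its vertices, and $\Gamma(S)$ for their intersection, with $\Gamma(\varnothing)$ being the whole vertex set. Every vertex counts as one of its own non-neighbours. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. We omit inessential floors and ceilings.

\subsection{Useful results}
We need two concentration inequalities, both of which can be found in~\cite{McD}.

\begin{lemma}[Azuma's Inequality]\label{lemma:azuma}
Let $Y_1,Y_2,\ldots$ be a finite sequence of random variables, and let $a_i,c_i$ be constants with $|Y_i-a_i|\leq c_i$ and $\mathbb E[Y_i\mid Y_1,\ldots,Y_{i-1}]\leq a_i$. Then, $\mathbb P(\sum(Y_i-a_i)\geq t)\leq\exp(-t^2/(2\sum c_i^2))$ for every $t>0$.
\end{lemma}

\begin{lemma}[McDiarmid's Inequality]\label{lemma:mcd}
Let $Y$ be a function of independent random variables, such that changing the $i$th variable changes $Y$ by at most $c_i$. Then, $\mathbb P(|Y-\mathbb E[Y]|\geq t)\leq2\exp(-2t^2/\sum c_i^2)$ for every $t>0$.
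\end{lemma}

We use Hall's Theorem in the following form.

\begin{lemma}[Hall's Theorem]\label{lemma:hall}
If a bipartite graph with classes $A$ and $W$ of equal size has no perfect matching, then there are non-empty $S\subset A$ and $T\subset W$ with no edges between them and $|S|+|T|>|A|$.
\end{lemma}

A pair $(V,V')$ of disjoint vertex sets is \emph{$\eps$-regular} if the density between any subsets of sizes at least $\eps|V|$ and $\eps|V'|$ is within $\eps$ of the density of $(V,V')$. The next lemma is a standard form of Szemer\'edi's Regularity Lemma (see, for example,~\cite{KOT}).

\begin{lemma}\label{lemma:regularity}
For every $\eps>0$, there exists $k_1$ such that the following holds for all $d\geq2\eps$ and all large $n$. Every $n$-vertex graph $G$ has a vertex partition $V_0,V_1,\ldots,V_k$ with $k\leq k_1$, $|V_0|\leq\eps n$ and $|V_1|=\cdots=|V_k|$, such that the graph $R$ on $[k]$, in which $ij$ is an edge if $(V_i,V_j)$ is $\eps$-regular with density at least $d$, satisfies $\delta(R)\geq(\delta(G)/n-2d)k$.
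\end{lemma}

Besides the Four Colour Theorem, we need two facts about planar graphs. Given a linear order on the vertices of a graph, let $\WR_r(v)$ be the set of vertices $w$ such that $w$ is the first vertex, in this order, of some $v$--$w$ path of length at most $r$.

\begin{lemma}[\cite{HOQRS}]\label{lemma:wcol}
For every $r$, every planar graph has a vertex order with $|\WR_r(v)|\leq\binom{r+2}2(2r+1)$ for all $v$.
\end{lemma}

The second fact is the decomposition theorem of Klein, Plotkin, and Rao~\cite{KPR}, in its padded form (see also~\cite{AGGNT}).

\begin{lemma}\label{lemma:kpr}
For every $\eta>0$, there exists $r$ such that every planar graph $H$ has a vertex partition with the following properties. Any two vertices in the same part are at distance at most $r$ in $H$, and for all but at most $\eta|H|$ vertices $v$, the ball of radius $20$ around $v$ lies in one part.
\end{lemma}

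\subsection{Proof overview}
We follow the strategy that Yan~\cite{Y}, building on~\cite{MPY}, used for trees. There, the parents of the leaves are placed randomly, or inside a random set, so that they robustly dominate the host graph. Every unused vertex can then receive a positive fraction of the leaves, and Hall's Theorem completes the embedding. We replace the leaves by an independent set of low degree vertices, like the buffer in the Blow-up Lemma~\cite{KSS1}, and embed the neighbours of some of them randomly into a small random set. The factor $\log n$ is needed only for the domination step.

The main new difficulty is to distribute $H$ evenly over $G$. After deleting a bounded set $Z$, almost all of $H$ falls into small, well separated pieces, each with at most two neighbours in $Z$. The set $N(Z)$ is negligible, but a large part of $H$ may lie at distance two from $Z$, as in Theorem~\ref{thm:lower}. So the images of $Z$ restrict where most of $H$ can go.

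In Section~\ref{sec:decomp}, we use planarity to 4-colour the pieces so that this restriction affects just one colour class, which must be sent to a prescribed set of more than $3/5$ of the clusters. In Section~\ref{sec:tiling}, we show that minimum degree above $4/5$ still permits a perfect fractional tiling under this restriction. These tilings are combined in Section~\ref{sec:assign}, using the tools from Section~\ref{sec:moving}. The embedding is carried out in Section~\ref{sec:embed}, where the reserve for vertices that run out of space, and the second moment argument for candidate sets, are adapted from~\cite{BKTW}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Moving between cliques}\label{sec:moving}
In this subsection, we show how to pass gradually from one homomorphism to another. The first lemma uses the standard argument for recolouring degenerate graphs~\cite{DFFV}. Given a graph $R$ and sets $L_1,\ldots,L_4\subset V(R)$, a \emph{frame} is a clique $(q_1,\ldots,q_4)$ with $q_j\in L_j$ for all $j$.

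\begin{lemma}\label{lemma:frames}
Suppose that $|R|>5t$, and every vertex of $R$ has at most $t$ non-neighbours. Suppose also that $L_1$ omits at most $t$ vertices, and each of $L_2,L_3,L_4$ omits at most $2t$. Then, any frame can be turned into any other by a sequence of at most $15$ steps, each of which changes one coordinate and produces a frame.
\end{lemma}
\begin{proof}
We show by downward induction that $2^{5-j}-1$ steps suffice for the partial frames $(q_j,\ldots,q_4)$. This is trivial for $j=4$. Given a sequence for $(q_{j+1},\ldots,q_4)$, before each of its steps move $q_j$ to a vertex of $L_j$ adjacent to the at most $5-j$ vertices appearing before or after that step. At most $5t$ vertices are excluded, so this is possible. At the end, move $q_j$ to its destination.
\end{proof}

\begin{lemma}\label{lemma:interpolate}
Let $g_0,g_1,\ldots$ be homomorphisms from $J$ to $R$, such that each $g_i$ differs from $g_{i+1}$ only on an independent set. Let $\ell:V(J)\to\{0,1,\ldots\}$ change by at most one along each edge. Then, $x\mapsto g_{\ell(x)}(x)$ is a homomorphism.
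\end{lemma}
\begin{proof}
If $xy$ is an edge with $\ell(x),\ell(y)\in\{i,i+1\}$, then $g_i$ and $g_{i+1}$ agree on $x$ or on $y$. So the new map coincides with one of them on both $x$ and $y$.
\end{proof}

\subsection{Decomposing planar graphs}\label{sec:decomp}
In this subsection, we find the pieces and their colourings. We begin with a consequence of the Four Colour Theorem.

\begin{lemma}\label{lemma:tworoots}
Let $J$ be a planar graph with an edge $z_1z_2$. Then, $J-\{z_1,z_2\}$ has a proper $4$-colouring in which no neighbour of $z_1$ or $z_2$ has colour $1$, and every common neighbour of $z_1$ and $z_2$ has colour $3$ or $4$.
\end{lemma}
\begin{proof}
Use induction on $|J|$. If there are at most two common neighbours, contract $z_1z_2$, take a 4-colouring in which the new vertex has colour 1, and permute the colours $2,3,4$ suitably. Otherwise, some triangle $z_1z_2y$ has vertices on both of its sides in a plane drawing. Apply induction to each side together with the triangle. After swapping 3 and 4 on one side if necessary, the two colourings agree on $y$.
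\end{proof}

The choice of $Z$ in the next lemma uses ideas from the theory of sparse graph classes~\cite{NO}, including a simple case of the closure lemma in~\cite{Dr}.

\begin{lemma}\label{lemma:decomp}
For every $0<\eta<1$, there exists $K$ such that the following holds for every planar graph $H$ with $n\geq K$ vertices and $\Delta(H)\leq n/K$. There are an integer $2\leq s\leq K$, a set $Z$ of at most $s$ vertices, a proper colouring $\chi:V(H)\to[6]$, and a family of disjoint \emph{pieces} $X\subset V(H)\setminus Z$, each with a \emph{core} $X^\circ\subset X$, which satisfy the following with $\theta=\eta/s^6$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} Every $x\notin Z$ is joined to at most $15$ vertices of $Z$ by paths of length at most two with no internal vertex in $Z$.
\item\label{P2} The cores cover all but at most $\eta n$ vertices. Each core $X^\circ$ has at most $\theta n$ vertices and no neighbour in $Z$, and $X$ is the set of vertices at distance at most $20$ from $X^\circ$ in $H-Z$.
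\item\label{P3} Each piece $X$ has at most two neighbours in $Z$, and is the union of four possibly empty colour classes $X_1,\ldots,X_4$ of $\chi|_X$. The sets $Z_j=N(X_j)\cap Z$ satisfy $|Z_1|\leq1$ and $|Z_1|+|Z_2|\leq2$. The vertices of $X_1\cup X_2$ that have a neighbour in $Z$ have only one, and form an independent set.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step I: choosing $Z$.} Let $r$ be given by Lemma~\ref{lemma:kpr} for $\eta/5$. By Lemma~\ref{lemma:wcol}, we can order $V(H)$ so that $|\WR_{2r}(v)|\leq K_0$ for all $v$, where $K_0$ depends only on $r$. The \emph{popularity} of $w$ is the number of $v$ with $w\in\WR_{2r}(v)$. Define
\[\tau_1=1,\qquad s_j=\lceil16K_0/\tau_j\rceil,\qquad\tau_{j+1}=\eta/(1000K_0s_j^6).\]
The popularities sum to at most $K_0n$. So for some $j\leq\lceil5K_0/\eta\rceil$, those in the interval $(\tau_{j+1}n,\tau_jn]$ sum to at most $\eta n/5$. Let $s=s_j$, and let $Z_0$ be the set of vertices with popularity above $\tau_jn$, so $|Z_0|\leq s/16$. Let $M$ be the set of $v$ such that no vertex of $\WR_{2r}(v)$ has popularity in this interval, so $|M|\geq(1-\eta/5)n$.

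If $v\in M$ is joined to $x$ by a path of length at most $2r$ in $H-Z_0$, then the first vertex of this path in the order lies in $\WR_{2r}(v)\cap\WR_{2r}(x)$, and has popularity at most $\tau_{j+1}n$. Since $K_0\tau_{j+1}=\theta/1000$,
\begin{equation}\label{eq:balls}
\text{each ball of radius $2r$ in $H-Z_0$ contains at most $\theta n/1000$ vertices of $M$.}
\end{equation}

We now grow $Z$ from $Z_0$ as a disjoint union of connected groups of size at most 5, starting with singletons. While some $x\notin Z$ reaches four groups by paths as in~\ref{P1}, add a new group consisting of $x$ and the internal vertices of four such paths. After $i$ additions, contracting the groups gives a planar graph with $|Z_0|+i$ vertices and at least $4i$ edges, so $i\leq3|Z_0|$. Hence, the process stops with $|Z|\leq16|Z_0|\leq s$, and~\ref{P1} holds.

\medskip\noindent\textbf{Step II: choosing $\chi$.} Fix a drawing of $H$ on the sphere, and a proper colouring $\chi_0:V(H)\to[4]$. For a pair $z_1,z_2\in Z$, a \emph{link} is a $z_1$--$z_2$ path of length 2 or 3 with no internal vertex in $Z$. For each pair, select a maximal family of internally disjoint links. If this family is non-empty, it divides the sphere into cyclically ordered open regions, which we call \emph{lunes}. Call a lune \emph{dirty} if it contains a vertex of $Z$. If no lune of the pair does, declare one of them to be dirty.

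A \emph{strip} is the closed disc formed by a maximal run of consecutive lunes that are not dirty. Let $\Pi_0,\ldots,\Pi_t$ be the selected links of a strip, in order. If $t>40$, call the strip \emph{long}, and call the open disc between $\Pi_{20}$ and $\Pi_{t-20}$ its \emph{middle}. For each pair, \emph{mark} the internal vertices of all its selected links, except those running through the middle of one of its long strips. At most 42 links are marked per dirty lune, so at most $42s^3$ vertices are marked in total.

We recolour each long strip, say for the pair $z_1,z_2$, as follows. The subgraph induced by the vertices in the closure of the middle stays planar when the edge $z_1z_2$ is added, as can be seen by contracting $\Pi_0$. Recolour its vertices other than $z_1,z_2$ by Lemma~\ref{lemma:tworoots}, using a set $Y$ of four colours from $[6]\setminus\{\chi_0(z_1),\chi_0(z_2)\}$. The internal vertices of $\Pi_{20}$ form a clique, so their new colours agree with $\psi\circ\chi_0$ for some bijection $\psi:[4]\to Y$.

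Apply Lemma~\ref{lemma:frames} to $K_6$, where the list for colour $j$ omits $\{\chi_0(z_1),\chi_0(z_2)\}\setminus\{j\}$. Each list omits at most two colours, and the list for $\chi_0(z_1)$ omits at most one. We obtain frames $\psi_0,\ldots,\psi_{20}:[4]\to[6]$, consecutive ones differing in at most one coordinate, such that $\psi_0,\ldots,\psi_3$ are the identity and $\psi_{18}=\psi_{19}=\psi_{20}=\psi$. For $i<20$, use $\psi_i\circ\chi_0$ on the internal vertices of $\Pi_i$ and on the lune between $\Pi_i$ and $\Pi_{i+1}$. Treat the other end of the strip symmetrically. By Lemma~\ref{lemma:interpolate} and the choice of lists, the resulting colouring is proper.

These changes do not interfere with each other. Indeed, all recoloured vertices of a strip, and all their neighbours outside $Z$, lie in the open disc $\Sigma$ between $\Pi_2$ and $\Pi_{t-2}$. A link of any other pair has an end outside the strip and has length at most 3, so it avoids $\Sigma$. Hence, if that pair has lunes, $\Sigma$ lies in one of them. This lune is dirty, as it contains whichever of $z_1,z_2$ is not in that pair. So $\Sigma$ meets no other strip. Let $\chi$ be the proper colouring obtained by making all the changes.

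\medskip\noindent\textbf{Step III: choosing the pieces.} For $v\notin Z$, let $B(v)$ be the ball of radius $r$ around $v$ in $H-Z$. By~\eqref{eq:balls}, $B(v)$ contains a marked vertex for at most $\eta n/5$ vertices $v\in M$.

For any three vertices of $Z$, there are at most $2\theta n/1000$ vertices $v\in M$ such that all three have a neighbour in $B(v)$. Otherwise, \eqref{eq:balls} would give three disjoint such balls, and so a $K_{3,3}$ minor. Thus, $B(v)$ has more than two neighbours in $Z$ for at most $\eta n/5$ vertices $v\in M$. Also, $|Z\cup N(Z)|\leq\eta n/5$ if $K$ is large enough.

Apply Lemma~\ref{lemma:kpr} to $H-Z$. In each part, take as a core the set of $v\in M\setminus N(Z)$ such that the ball of radius 20 around $v$ lies in that part, and $B(v)$ has no marked vertex and at most two neighbours in $Z$. Discard empty cores, and define the pieces as in~\ref{P2}. Each piece $X$ lies in its part, and so in $B(v)$ for any $v\in X^\circ$. Together with~\eqref{eq:balls}, this gives~\ref{P2}.

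If $B(v)$ lies in the middle of a long strip, then~\ref{P3} holds by Lemma~\ref{lemma:tworoots}, with $Z_1=\varnothing$. Otherwise, as $B(v)$ is connected and has no marked vertex, it meets no middle and no selected link. So $\chi$ and $\chi_0$ induce the same partition of $X$. If $X$ has a neighbour $z_1\in Z$, let $X_1$ be its class of colour $\chi_0(z_1)$ under $\chi_0$. If it has a second neighbour $z_2$ of a different colour, let $X_2$ be its class of colour $\chi_0(z_2)$. Then, either $Z_1=\varnothing$, or $Z_1\subset\{z_2\}$ and $Z_2\subset\{z_1\}$. By maximality of the selected families, no link has all its internal vertices in $X$, which gives the last sentence of~\ref{P3}.
\end{proof}

\subsection{Fractional tilings}\label{sec:tiling}
In this subsection, we show that four colour classes of arbitrary sizes can be spread evenly over a graph, even if one of the last two must always lie in a given set.

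\begin{lemma}\label{lemma:tiling}
Let $\pi$ be a positive probability measure on the vertices of a graph $R$, such that the non-neighbours of each vertex have measure less than $1/5$. Let $P\subset V(R)$ satisfy $\pi(P)>3/5$, and let $m_1,\ldots,m_4\geq0$ sum to $1$. Then, there is a random clique $(q_1,\ldots,q_4)$, always having $q_3\in P$ or $q_4\in P$, such that $\sum_jm_j\mathbb P(q_j=v)=\pi(v)$ for every vertex $v$.
\end{lemma}
\begin{proof}
We are free to swap $q_1$ with $q_2$, and $q_3$ with $q_4$, at random. So we may assume that the \emph{masses} $5m_1,\ldots,5m_4$ are $b,b,a,a$, where $a+b=5/2$. Let $x\geq y\geq z$ be the numbers $a,b,b$ in order, so that $x\geq a$ and $x+y\geq5/2$. We use cliques with one vertex of mass $a$ in $P$, and three further vertices of masses $x,y,z$.

By the separating hyperplane theorem, it suffices to find, for every $w:V(R)\to\mathbb R$, such a clique on which the mass-weighted sum of $w$ is at least $5\sum_v\pi(v)w(v)$. List the vertices in non-increasing order of $w$, and give them consecutive subintervals of $[0,5)$, where $v$ receives length $5\pi(v)$. The \emph{rank} of $v$ is the left endpoint of its interval. For a random clique, let $M(\rho)$ be the expected mass on vertices of rank at most $\rho$. As $w$ is non-increasing along $[0,5)$ and the total mass is 5, it is enough to arrange that
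\begin{equation}\label{eq:rank}
M(\rho)\geq\rho\quad\text{for all }0\leq\rho<5.
\end{equation}

The first vertex outside a set of total length at most $\rho$ has rank at most $\rho$. Each non-neighbourhood has length less than 1, and $V(R)\setminus P$ has length less than 2. Let $u_0$ be the first vertex, let $u_1$ be the first in $\Gamma(u_0)$, and let $u_2$ be the first in $\Gamma(u_0,u_1)$. Let $v_0$ be the first vertex of $P$, and let $\sigma$ be the minimum of 1 and the ranks of $u_2$ and $v_0$. Then, $[0,\sigma)$ is covered both by $V(R)\setminus P$ and by $V(R)\setminus\Gamma(u_0,u_1)$.

Define three cliques. To form $Q_1$, start with $v_0$ and repeatedly add the first common neighbour. To form $Q_2$, take $u_0,u_1$, then the first vertex of $P\cap\Gamma(u_0,u_1)$, then the first common neighbour of these three. To form $Q_3$, take $u_0,u_1,u_2$ and the first vertex of $P\cap\Gamma(u_0,u_1,u_2)$. In each, give mass $a$ to the vertex chosen from $P$, and masses $x,y,z$ to the others in order. The ranks are then bounded as follows.
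\[\begin{array}{c|cccc}
&x&y&z&a\\\hline
Q_1&1&2&3&2\\
Q_2&0&1&3&4-\sigma\\
Q_3&0&1&2&5-\sigma
\end{array}\]

\noindent\textbf{Case I.} $a\leq1$. Then, $x=y\geq3/2$. Always choosing $Q_2$ gives $M(i)\geq i+1$ for $i=0,\ldots,4$, which implies~\eqref{eq:rank}.

\medskip\noindent\textbf{Case II.} $a\geq3/2$, or $1<a<3/2$ and $\sigma=1$. With probability $1/a$, choose $Q_2$ in the former situation and $Q_3$ in the latter. Otherwise, choose $Q_1$. Then, $M(0)\geq x/a\geq1$, $M(3)\geq4$ and $M(4)=5$. Next, $M(1)\geq x+y/a\geq2$, since $y\geq a$ if $a\leq5/4$, while $x+y/a=a+5/(2a)-1\geq\sqrt{10}-1$ if $a>5/4$. Finally, $M(2)\geq x+y+a-1\geq3$ in the former situation. In the latter, $z\geq1$, so $M(2)\geq x+y+1/a+a-1\geq3$.

\medskip\noindent\textbf{Case III.} $1<a<3/2$ and $\sigma<1$. Now all masses exceed 1. Choose $Q_3$ with probability $\sigma/a$, which ensures that $M(0)\geq\sigma$.

If $v_0$ has rank $\sigma$, choose $Q_1$ with the remaining probability. Both $Q_1$ and $Q_3$ have three vertices with ranks at most $\sigma,1,2$ respectively, so
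\begin{equation}\label{eq:low}
M(\sigma)\geq1,\qquad M(1)\geq2,\qquad M(2)\geq3.
\end{equation}
Otherwise, $u_2$ has rank $\sigma$, so $u_1$ has rank at most $\sigma$. Divide the remaining probability between $Q_2$ and $Q_1$ in the ratio $3:2$. This mixture places expected mass at least $\frac35(x+y)\geq1$ on ranks up to $\sigma$, at least $x+\frac35y\geq\frac45(x+y)\geq2$ on ranks up to 1, and at least $x+y+\frac25a\geq3$ on ranks up to 2. The last bound uses $x+y=5-2a$ when $a\leq5/4$. As $Q_3$ places mass $5-a>3$ on ranks up to $\sigma$, \eqref{eq:low} holds again.

In both situations, $M(3)\geq5-\sigma-\frac35a\geq4-\sigma$, $M(4-\sigma)\geq5-\sigma$, and $M(5-\sigma)=5$. Hence, \eqref{eq:rank} holds.
\end{proof}

\subsection{Assigning vertices to clusters}\label{sec:assign}
We now begin the proof of Theorem~\ref{thm:main}. We may assume that $\gamma\leq1/100$. Choose constants
\[c\ll1/K\ll\eta\ll1/k_1\ll\eps\ll\lambda\ll\mu\ll\xi\ll d\ll\gamma,\]
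let $D=6000$ and $p=(d/2)^D$, and let $n$ be large. Apply Lemma~\ref{lemma:decomp} to $H$, and Lemma~\ref{lemma:regularity} to $G$. Let $m=|V_1|$ and $u=\xi m$.

Call a subset of $[k]$ \emph{$e$-large} if it omits at most $e(1/5-\gamma/3)k$ elements. Neighbourhoods in $R$ are 1-large, the parameter $e$ adds under intersections, and every 5-large set has at least $\gamma k$ elements. In particular, $R$ contains a $K_6$, and we may assume that its vertex set is $[6]$.

For each $i\in[k]$, choose a random \emph{reserve} $U_i\subset V_i$ of size $u$. By the Chernoff Bound for hypergeometric variables, we can fix these sets so that every vertex of $G$ has at most $(1/5-\gamma/2)ku$ non-neighbours in their union. Thus, for every $S\subset V(G)$, the set
\[P(S)=\{i\in[k]:|\Gamma(S)\cap U_i|\geq pu\}\]
is $|S|$-large.

\medskip\noindent\textbf{The buffer and the order.} At least half of the vertices of $H$ have degree at most 11. For each piece $X$, let $A_X$ consist of the vertices of degree at most 11 in $X^\circ\cap X_j$, where $j=j(X)$ is chosen to maximise $|A_X|$. Then, $\sum_X|A_X|\geq n/10$. The \emph{buffer} $A$ will be the union of some of these sets, and so will be independent.

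Order $V(H)$ by Lemma~\ref{lemma:wcol} with $r=2$, move $Z$ to the front, and move $A$ to the end once it has been chosen. We claim that
\begin{equation}\label{eq:order}
\text{for each $x$, at most $D$ earlier vertices are adjacent to $x$ or to a later neighbour of $x$.}
\end{equation}
Initially, these vertices lie in $\WR_2(x)$, so there are at most 30. By~\ref{P1}, moving $Z$ adds at most 15 of them if $x\notin Z$. If $x\in Z$, it adds at most 15 for each formerly earlier neighbour of $x$. This gives at most 480. Moving $A$ adds at most 11 for each formerly earlier neighbour, and each $x\in A$ ends with only its at most 11 neighbours to count. This proves~\eqref{eq:order}.

\medskip\noindent\textbf{Embedding $Z$.} We build an embedding $\phi$ in this order. Each unembedded vertex $y$ has a \emph{target} $U(y)$, which is a union of reserves. Let $C(y)$ be the set of vertices in $U(y)$ adjacent to the images of all embedded neighbours of $y$. When $x$ is to be embedded into $V_i$, call $w\in V_i$ \emph{bad} if $|N(w)\cap C(y)|<(d/2)|C(y)|$ for some later neighbour $y$ of $x$.

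\begin{claim}\label{claim:bad}
Suppose that the later neighbours $y$ of $x$ have at most $31$ different targets, that these targets only meet clusters adjacent to $i$ in $R$, and that $|C(y)|\geq p^2|U(y)|$ for each $y$. Then, at most $\lambda m$ vertices are bad.
\end{claim}
\begin{proof}
By~\eqref{eq:order}, there are at most $31\cdot2^D$ different sets $C(y)$. If $U(y)$ meets $\ell$ clusters, then any set $B\subset V_i$ with $|B|\geq\eps m$ sends at least $(d-\eps)|B|(|C(y)|-\eps m\ell)\geq(d/2)|B||C(y)|$ edges to $C(y)$. So each of these sets makes at most $\eps m$ vertices bad.
\end{proof}

For now, let $U(y)=U_{\chi(y)}$ for all $y$. Embed each $z\in Z$ in turn into an unused vertex of $C(z)$ that is not bad. This is possible by Claim~\ref{claim:bad}, as each $C(y)$ shrinks at most $D$ times and so keeps at least $pu$ vertices. For $x\notin Z$, write $Z(x)=N(x)\cap Z$ and $P_x=P(\phi(Z(x)))$. We have ensured that $\chi(x)\in P_x$.

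\medskip\noindent\textbf{Mapping one piece.} Fix a piece $X$. A homomorphism $g:H[X]\to R$ is \emph{admissible} if $g(x)\in P_x$ for all $x\in X$. It is \emph{reachable} if there is a sequence of admissible homomorphisms leading from $g$ to $\chi|_X$ in at most 18 steps, which uses at most 24 vertices of $R$ altogether, and in which each step changes only one class $X_j$.

The list $L_j=\bigcap_{x\in X_j}P_x$ contains $P(\phi(Z_j))$, so it is $|Z_j|$-large. Every frame for these lists defines an admissible homomorphism, and $\chi|_X$ is of this form. By Lemma~\ref{lemma:frames}, every frame leads to $\chi|_X$ in at most 15 steps, each using at most one new vertex of $R$. Let $P_X=P(\phi(N(X)\cap Z))$, which is 2-large.

\begin{claim}\label{claim:clique}
For every clique $(q_1,\ldots,q_4)$ in $R$ with $q_3\in P_X$ or $q_4\in P_X$, there is a reachable $g$ that maps $X_j\setminus N(Z)$ to $q_j$ for each $j$.
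\end{claim}
\begin{proof}
By symmetry, assume that $q_3\in P_X$. All the choices below are made from 5-large sets. Choose $y_4\in P_X\cap\Gamma(q_1,q_2,q_3)$. Let $y_1=q_1$ if $Z_1=\varnothing$, and otherwise choose $y_1\in L_1\cap\Gamma(q_2,q_3,q_4,y_4)$. For each $z\in Z_2$, choose $y_z\in P(\{\phi(z)\})\cap\Gamma(q_1,q_3,q_4,y_4)$.

Map the vertices of $N(Z)$ in $X_1,X_3,X_4$ to $y_1,q_3,y_4$ respectively, map $X_2\cap N(z)$ to $y_z$, and map the rest as required. By the last sentence of~\ref{P3}, this is a well-defined admissible homomorphism.

Now choose $y_2\in L_2\cap\Gamma(q_1,y_1,q_3,y_4)$. This set is 5-large because $y_1=q_1$ or $|Z_2|\leq1$. Move all of $X_4$ to $y_4$, then $X_2$ to $y_2$, then $X_1$ to $y_1$. We reach a frame in three steps, having used at most nine vertices of $R$.
\end{proof}

To prepare for the matching argument, we also need a more random way to map a piece.

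\begin{claim}\label{claim:flexible}
Let $X'=X\setminus X_{j(X)}$. There is a random reachable $g$, taking at most four values on $X'$, with the following properties.
\begin{enumerate}[label=\textup{\alph*)}]
\item $\mathbb P(g(x)=i)\leq1/(\gamma k)$ for all $x\in X$ and $i\in[k]$.
\item For all $i,i'\in[k]$, with probability at least $\gamma^4$ we have $g(X')\subset\Gamma(i,i')$.
\item For every $v\in V(G)$, with probability at least $\gamma^4$ we have $g(x)\in P(\phi(Z(x))\cup\{v\})$ for all $x\in X'$.
\end{enumerate}
\end{claim}
\begin{proof}
Divide $X'$ into \emph{blocks}, which are its three colour classes, with one exception. If $j(X)=1$ and $|Z_2|=2$, split $X_2$ into two blocks that each have one neighbour in $Z$, which is possible by~\ref{P3}.

Process the blocks in decreasing order of class index. Map each block $Y$ to a uniformly random element of $P(\phi(N(Y)\cap Z))$ adjacent to the images of all earlier blocks from other classes. The blocks of the last class processed have at most one neighbour in $Z$, so every choice is made from a 3-large set. The extra requirement in b) or c) leaves a 5-large subset, so it is met with conditional probability at least $\gamma$ at each of the at most four choices.

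Finally, map $X_{j(X)}$ to a uniformly random element of $L_{j(X)}$ adjacent to all previous images. This set is 5-large, since $Z_1=\varnothing$ whenever there are four blocks. Thus, a) holds. With three blocks, we have a frame. With four, we obtain one by moving $X_2$ to a vertex of $L_2$ adjacent to the images of the other three classes.
\end{proof}

\noindent\textbf{Mapping all pieces.} Independently, declare each piece \emph{flexible} with probability $\gamma^2$. Declare each flexible piece \emph{special} with probability $\mu/\gamma^2$. Map the flexible pieces by Claim~\ref{claim:flexible}, and let $A$ be the union of their sets $A_X$. For $b\in A_X\subset A$, let $\Lambda(b)=\Gamma(g(X'))$, so $|\Lambda(b)|\geq k/5$.

Each core vertex outside $A$ places a \emph{load} of 1 on its image, and each $b\in A$ places a load of $1/|\Lambda(b)|$ on every element of $\Lambda(b)$. Let $\nu_X(i)|X^\circ|$ be the expected load that $X$ places on $i$, given that $X$ is flexible. Then, $\nu_X(i)\leq1/(\gamma k)$. So
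\[\pi_X(i)=\frac{1/k-\gamma^2\nu_X(i)}{1-\gamma^2}\]
defines a positive probability measure, under which every 1-large set has measure above $4/5$, and every 2-large set has measure above $3/5$.

If $X$ is not flexible, choose a random clique by Lemma~\ref{lemma:tiling}, applied with $\pi_X$, $P_X$ and $m_j=|X^\circ\cap X_j|/|X^\circ|$, and map $X$ by Claim~\ref{claim:clique}. Overall, $X$ places an expected load of exactly $|X^\circ|/k$ on every $i\in[k]$.

We combine these maps into one map $h$. Outside the pieces, let $h=\chi$. For a piece $X$ with map $g$, take a sequence $g=g_0=g_1,g_2,\ldots,g_{19}=g_{20}=\chi|_X$ witnessing reachability, and let $h(x)=g_\ell(x)$ when $x$ has distance $\ell$ from $X^\circ$ in $H-Z$. By~\ref{P2} and Lemma~\ref{lemma:interpolate}, $h$ is a homomorphism from $H-Z$ to $R$, with $h(x)\in P_x$ for all $x$. It agrees with $g$ on $X^\circ\cup N(X^\circ)$, and takes at most 30 values on any neighbourhood in $H-Z$.

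For $v\in V(G)$, let $A_v$ be the set of $b\in A$ in special pieces such that $h(y)\in P(\phi(Z(y))\cup\{v\})$ for all $y\in N(b)$.

\begin{claim}\label{claim:assignment}
The random choices can be fixed so that the following hold.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} The total load on each $i\in[k]$ is within $3\eps m$ of $m$.
\item\label{H2} At most $2\mu m/\gamma$ core vertices of special pieces are mapped to each $i\in[k]$.
\item\label{H3} For all $i,i'\in[k]$, at least $\gamma^6n/20$ vertices $b\in A$ have $i,i'\in\Lambda(b)$.
\item\label{H4} $|A_v|\geq\mu\gamma^4n/20$ for all $v\in V(G)$.
\end{enumerate}
\end{claim}
\begin{proof}
The expectations of these quantities are, respectively, within $2\eps m$ of $m$, at most $\mu n/(\gamma k)$, at least $\gamma^6n/10$, and at least $\mu\gamma^4n/10$. Each is a sum of independent contributions from the pieces, and $\sum|X^\circ|^2\leq\theta n^2$. By Lemma~\ref{lemma:mcd}, it deviates by $\eps m$ with probability at most $2\exp(-\eps^2s^6/(2k^2\eta))$.

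The set $A_v$ depends on $v$ only through the at most $s^2$ sets $P(\phi(Z')\cup\{v\})$ with $Z'\subset Z$ and $|Z'|\leq2$. So there are at most $2k+k^2+2^{ks^2}$ distinct quantities, and a union bound suffices as $\eta\ll1/k,\eps$.
\end{proof}

\subsection{Random embedding and domination}\label{sec:embed}
In this subsection, we complete the proof of Theorem~\ref{thm:main}. Reset the targets to $U(y)=U_{h(y)}$ for $y\notin A\cup Z$, and to $U(b)=\bigcup_{i\in\Lambda(b)}U_i$ for $b\in A$. At this point, $|C(y)|\geq p|U(y)|$ for all $y\notin Z$.

Call $x\notin A\cup Z$ \emph{heavy} if it lies in the core of a piece that is not special, and \emph{light} otherwise. Write $N^-(x)$ for the set of earlier neighbours of $x$. For each $x\notin A\cup Z$ in order, with $i=h(x)$, do the following.
\begin{enumerate}[label=\alph*)]
\item If $x$ is heavy, and $\Gamma(\phi(N^-(x)))\cap(V_i\setminus U_i)$ has at least $2\lambda m$ unused vertices, choose $\phi(x)$ uniformly among those of them that are not bad.
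\item Otherwise, choose $\phi(x)$ uniformly among the unused vertices of $C(x)$ that are not bad. If $x$ is heavy, we say that it \emph{overflows}.
\end{enumerate}
The chosen vertex is then declared used, unless $x$ overflows and $\mu m$ vertices have already overflowed into $U_i$. This convention keeps the process well defined, and we will fix an outcome in which the exception never occurs.

As bad vertices are avoided, $|C(y)|\geq p^2|U(y)|$ throughout. By~\ref{P2} and~\ref{H2}, at most $4\mu m/\gamma$ vertices of each reserve are ever used. Thus, by Claim~\ref{claim:bad}, every choice is uniform in a subset of $V_{h(x)}$ of size at least $\lambda m$.

We first show that every large subset of a cluster meets most of the common neighbourhoods that arise.

\begin{claim}\label{claim:moment}
Let $i\in[k]$. Let $\cF$ be a fixed family, with repetitions allowed, of sets $S\subset V(H)\setminus(A\cup Z)$ with $|S|\leq D$ and $h(S)\subset N_R(i)$. Suppose that each vertex lies in at most $11\theta n$ members of $\cF$. Then, the following holds with probability at least $1-1/(12ks^2)$. For every $T\subset V_i$ with $|T|\geq\lambda m$, at most $\lambda|\cF|+\sqrt\theta n$ members $S$ satisfy $|\Gamma(\phi(S))\cap T|<p|T|$.
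\end{claim}
\begin{proof}
We may assume that $F=|\cF|\geq\sqrt\theta n$, so each vertex lies in at most $11\sqrt\theta F$ members. Let $d_x$ be the density of $(V_{h(x)},V_i)$, and define $f_S\in\mathbb R^{V_i}$ by
\[f_S=\mathbf 1_{\Gamma(\phi(S))\cap V_i}-\prod_{x\in S}d_x.\]

Say that $x\in S$ \emph{spoils} a set $S$ if $\big||Y\cap N(\phi(x))|-d_x|Y|\big|>\eps m$, where $Y$ is the common neighbourhood in $V_i$ of the images of the earlier vertices of $S$. By regularity, this has conditional probability at most $2\eps/\lambda$. If $S,S'\in\cF$ are disjoint and none of $S,S',S\cup S'$ is spoilt, then the sizes of their common neighbourhoods in $V_i$ are within $2D\eps m$ of the values predicted by the densities. In that case, $|\langle f_S,f_{S'}\rangle|\leq6D\eps m$.

Let $n_x$ be the number of ordered disjoint pairs $(S,S')$ with $x\in S\cup S'$, and let $Y_x$ count those for which $x$ spoils one of the three sets. Then, $0\leq Y_x\leq n_x\leq22\sqrt\theta F^2$ and $\sum n_x\leq2DF^2$, and the conditional expectation of $Y_x$ is at most $6\eps n_x/\lambda$. By Lemma~\ref{lemma:azuma},
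\[\mathbb P\left(\sum_xY_x>\left(\frac{12D\eps}\lambda+\eps\right)F^2\right)\leq\exp\left(-\frac{\eps^2}{88D\sqrt\theta}\right)\leq\frac1{12ks^2}.\]
Suppose that this event does not occur. At most $11D\sqrt\theta F^2$ ordered pairs intersect, and every inner product is at most $m$ in absolute value. So $\sum_{S,S'}|\langle f_S,f_{S'}\rangle|\leq\sqrt\eps mF^2$.

Given $T$, let $\mathcal B$ be the subfamily to be bounded. As $d^D\geq2p$, we have $\langle f_S,\mathbf 1_T\rangle\leq-p|T|$ for all $S\in\mathcal B$. By the Cauchy--Schwarz inequality,
\[(p|T||\mathcal B|)^2\leq|T|\,\Big\|\sum_{S\in\mathcal B}f_S\Big\|^2\leq|T|\sqrt\eps mF^2,\]
so $|\mathcal B|\leq\eps^{1/4}F/(p\sqrt\lambda)\leq\lambda F$.
\end{proof}

For each $i\in[k]$, apply Claim~\ref{claim:moment} to the following families.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} The sets $N^-(x)$, for heavy $x$ with $h(x)=i$.
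\item\label{F2} The sets $N(b)$, for $b\in A$ with $i\in\Lambda(b)$.
\item\label{F3} For each $Z'\subset Z$ with $|Z'|\leq2$, the family with one set $N^-(y)\setminus Z$ for every pair $(b,y)$ such that $b\in A$, $y\in N(b)$, $h(y)=i$ and $Z(y)=Z'$.
\end{enumerate}
The multiplicity condition holds by~\ref{P2}, as all core vertices within distance two of a given vertex of $H-Z$ lie in one core. There are at most $3ks^2$ families. So the event $\mathcal E$ that the conclusion holds for all of them has probability at least $3/4$.

Let $\beta_i$ be the load that $A$ places on $i$. By~\ref{H3}, $\beta_i\geq\gamma^6m/20$.

\begin{claim}\label{claim:injective}
If $\mathcal E$ holds, then $\phi$ is an embedding of $H-A$.
\end{claim}
\begin{proof}
Edges are preserved by construction. By~\ref{H1}, at most $(1+3\eps)m-\beta_i$ heavy vertices are mapped to $i$. So the set $T$ of vertices in $V_i\setminus U_i$ that are unused at the end has size at least $\xi m$. If $x$ overflows into $U_i$, then $|\Gamma(\phi(N^-(x)))\cap T|<2\lambda m<p|T|$. Using~\ref{F1}, there are at most $2\lambda m+\sqrt\theta n<\mu m$ such vertices. Hence, every chosen vertex was declared used, and $\phi$ is injective.
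\end{proof}

Say that $b\in A$ \emph{fits} $v\in V(G)$ if $\phi(N(b))\subset N(v)$. The next claim is the domination step, and is the counterpart of~\cite[Lemma 3.2]{Y}.

\begin{claim}\label{claim:dominate}
With positive probability, $\mathcal E$ holds and at least $\mu^2n$ vertices of $A$ fit each $v\in V(G)$.
\end{claim}
\begin{proof}
Fix $v$. Every $y\in N(A_v)$ is light. Call it \emph{open} if $|C(y)\cap N(v)|\geq p^2u$ just before it is embedded. In that case, $\phi(y)\in N(v)$ with conditional probability at least $(p^2u-4\mu m/\gamma-\lambda m)/u\geq p^2/2$.

Let $I_y$ indicate that $y$ is not open or $\phi(y)\in N(v)$. We can then couple these variables with independent Bernoulli variables $J_y\leq I_y$ of mean $p^2/2$. Let $Y$ count the $b\in A_v$ with $J_y=1$ for all $y\in N(b)$. By~\ref{H4}, $\mathbb E[Y]\geq(p^2/2)^{11}|A_v|\geq3\mu^2n$. Changing $J_y$ changes $Y$ by at most $|N(y)\cap A_v|$, and the squares of these numbers sum to at most $11n\Delta(H)$. So by Lemma~\ref{lemma:mcd},
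\[\mathbb P(Y<2\mu^2n)\leq2\exp\left(-\frac{2\mu^4\log n}{11c}\right)\leq n^{-2}.\]
Thus, with positive probability, $\mathcal E$ holds and, for every $v$, at least $2\mu^2n$ vertices $b\in A_v$ have $I_y=1$ for all $y\in N(b)$.

Each such $b$ fits $v$, unless it has a neighbour that is not open. To count these exceptions, consider the family in~\ref{F3} given by $i$ and $Z'$, and let $T=U_i\cap\Gamma(\phi(Z')\cup\{v\})$. If a pair $(b,y)$ with $b\in A_v$ contributes to this family, then $|T|\geq pu\geq\lambda m$, and $C(y)\cap N(v)=\Gamma(\phi(N^-(y)\setminus Z))\cap T$ just before $y$ is embedded. Summing over the families, $y$ fails to be open for at most $11\lambda n+ks^2\sqrt\theta n\leq\mu^2n$ such pairs, as required.
\end{proof}

Fix an outcome given by Claim~\ref{claim:dominate}, and let $W$ be the set of unused vertices. By Claim~\ref{claim:injective}, $|W|=|A|$. Since $A$ is independent, it remains to match each $b\in A$ to a different vertex of $W$ that it fits.

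Suppose that this is impossible. By Lemma~\ref{lemma:hall}, there are non-empty $S\subset A$ and $T\subset W$ with $|S|+|T|>|A|$, such that no vertex of $S$ fits a vertex of $T$. Claim~\ref{claim:dominate} gives $|T|>|A\setminus S|\geq\mu^2n$. Each $b\in A$ fits all unused vertices of $C(b)$, of which there are at least $(p^2u-4\mu m/\gamma)k/5\geq\mu n$. So
\begin{equation}\label{eq:S}
|S|>|W\setminus T|\geq\mu n.
\end{equation}

Let $I=\{i\in[k]:|T\cap V_i|\geq\lambda m\}$, and let $J=[k]\setminus I$. The set $I$ is non-empty as $|T|>\mu^2n$. For $b\in A$, let $\omega(b)=|\Lambda(b)\cap J|/|\Lambda(b)|$. Using~\ref{F2}, each $i\in I$ lies in $\Lambda(b)$ for at most $2\lambda n$ vertices $b\in S$. Since $|\Lambda(b)|\geq k/5$, it follows that
\begin{equation}\label{eq:Supper}
|S|\leq10\lambda n+\sum_{b\in S}\omega(b).
\end{equation}
By~\ref{H1}, $|W\cap V_i|\leq\beta_i+3\eps m$ for every $i\in[k]$, so
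\[|T|\leq\eps n+\lambda n+\sum_{i\in I}(\beta_i+3\eps m)\leq2\lambda n+\sum_{b\in A}(1-\omega(b)).\]
Adding these two inequalities gives $\sum_{b\in A\setminus S}\omega(b)<12\lambda n$.

Now fix $i\in I$. By~\ref{H3}, for each $j\in J$, at least $\gamma^6n/20-2\lambda n\geq\mu n$ vertices $b\in A\setminus S$ have $i,j\in\Lambda(b)$. Hence, $\mu n|J|/k<12\lambda n$, and so $\omega(b)\leq5|J|/k\leq60\lambda/\mu$ for all $b\in A$. Then, \eqref{eq:Supper} gives $|S|\leq10\lambda n+60\lambda n/\mu<\mu n$, contradicting~\eqref{eq:S}. Therefore, the matching exists and extends $\phi$ to a copy of $H$ in $G$. This proves Theorem~\ref{thm:main}.\qed

\end{document}
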